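\documentclass[10pt,a4paper,reqno,oneside]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem*{localE}{Theorem \ref{thm:E}}
\newtheorem*{localF}{Theorem \ref{thm:F}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^1}
\newcommand{\I}{\mathrm I}

\begin{document}

\title[A series test for completeness]{A series test for the completeness of\\ convex entire surfaces in Minkowski 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the four completeness and incompleteness criteria of Bonsante, Seppi and Smillie for convex entire surfaces in Minkowski 3-space, correcting a constant in one of them. All four follow from the convergence or divergence of one series built from the null support function. In constant curvature this test is necessary and sufficient. The proof uses a partial Legendre transform and two integrations by parts.
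\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\R^{2,1}$ be $\R^3$ with the metric $dx^2+dy^2-dz^2$. A \emph{convex entire spacelike surface} $\Sigma$ is the graph of a convex $C^2$ function $f:\R^2\to\R$ with $|Df|<1$. Its induced metric is Riemannian, has curvature $K\le0$, and need not be complete. This paper is about reading completeness from the \emph{null support function}
\[
\phi(\theta)=\sup_{p\in\Sigma}\langle p,\vec\theta\,\rangle,\qquad \vec\theta=(\cos\theta,\sin\theta,1),
\]
a lower semicontinuous function from $\Sph=\R/2\pi\mathbb Z$ to $\R\cup\{+\infty\}$.

\subsection*{Examples and statement of the problem}
The hyperboloid has $K=-1$ and $\phi=0$, and it is complete. Further complete surfaces with $K=-1$ were found by Hano and Nomizu \cite{HN} among surfaces of revolution, by Li \cite{Li} for smooth $\phi$, by Barbot, B\'eguin and Zeghib \cite{BBZ} in the presence of a cocompact group, and by Bonsante and Seppi \cite{BS} for $\phi$ in the Zygmund class. Bonsante, Seppi and Smillie \cite[Corollary C]{BSS19} proved that, for each $\lambda>0$, the map $\Sigma\mapsto\phi$ is a bijection from convex entire surfaces with $K=-\lambda^2$ to lower semicontinuous functions that are finite at three or more points. Some of these surfaces are incomplete, and the problem is to tell which. The closest earlier work is \cite{BSS22}, where the same authors give two sufficient conditions for completeness and two for incompleteness.

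\subsection*{Main results}
Throughout the paper, $\Sigma$ is a convex entire spacelike surface whose null support function $\phi$ is finite at three or more points, and $\lambda>0$. We begin with the four theorems of \cite{BSS22}, under their original letters and names.

\begin{thmx}[Sequentially sublinear condition]\label{thm:A}
Let $K$ be bounded below. Assume that whenever $\phi(\theta_0)<+\infty$, there are $M>0$ and $\theta_i\to\theta_0$ with $\phi(\theta_i)<\phi(\theta_0)+M|\theta_i-\theta_0|$. Then $\Sigma$ is complete.
\end{thmx}

\begin{thmx}[Subloglogarithmic condition]\label{thm:B}
Let $K\ge-\lambda^2$. Assume that whenever $\phi(\theta_0)<+\infty$, all $\theta\ne\theta_0$ in some one-sided neighbourhood of $\theta_0$ satisfy
\[
\phi(\theta)\le\phi(\theta_0)+\tfrac1\lambda|\theta-\theta_0|\log(-\log|\theta-\theta_0|).
\]
Then $\Sigma$ is complete.
\end{thmx}

The arXiv version of \cite{BSS22} has the coefficient $\lambda/4$ here. Its proof treats $\lambda=1$, and rescaling that case gives $1/(4\lambda)$. Our coefficient $1/\lambda$ covers $1/(4\lambda)$ for all $\lambda$, and $\lambda/4$ for $\lambda\le2$. For $\lambda>2$ the statement with $\lambda/4$ is false: see Remark \ref{rmk:constant}.

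\begin{thmx}[Power function condition]\label{thm:C}
Let $K\le-\lambda^2$. Assume that $\phi(\theta_0)<+\infty$ and that, for some $\epsilon>0$ and $0<a<1$, we have $\phi(\theta)>\phi(\theta_0)+\epsilon|\theta-\theta_0|^a$ for all $\theta\neq\theta_0$ near $\theta_0$. Then $\Sigma$ is incomplete.
\end{thmx}

\begin{thmx}[One-sided superlogarithmic condition]\label{thm:D}
Let $K\le-\lambda^2$. Assume that $\phi(\theta_0)<+\infty$ and that, near $\theta_0$, we have $\phi=+\infty$ on one side and $\phi(\theta)\ge\phi(\theta_0)+\epsilon|\theta-\theta_0|\,\bigl|\log|\theta-\theta_0|\bigr|$ on the other, for some $\epsilon>0$. Then $\Sigma$ is incomplete.
\end{thmx}

We derive these from a single test. If $\phi(\theta_0)<+\infty$, put
\begin{equation}\label{eq:series}
q(\theta)=\frac{\phi(\theta)-\phi(\theta_0)}{|\theta-\theta_0|},\qquad
m_n=\inf_{e^{-n-1}\le|\theta-\theta_0|\le e^{-n}}q(\theta),\qquad
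W_\lambda(\theta_0)=\sum_{n\ge0}e^{-\lambda m_n},
\end{equation}
with $e^{-\infty}=0$. Each term is finite, since $\phi$ is bounded below.

\begin{thmx}[Divergent series condition]\label{thm:E}
If $K\ge-\lambda^2$ and $W_\lambda(\theta_0)=+\infty$ for every $\theta_0$ with $\phi(\theta_0)<+\infty$, then $\Sigma$ is complete.
\end{thmx}

\begin{thmx}[Convergent series condition]\label{thm:F}
If $K\le-\lambda^2$ and $W_\lambda(\theta_0)<+\infty$ for some $\theta_0$ with $\phi(\theta_0)<+\infty$, then $\Sigma$ is incomplete.
\end{thmx}

\begin{proof}[Theorems \ref{thm:E} and \ref{thm:F} imply Theorems \ref{thm:A}--\ref{thm:D}]
In Theorem \ref{thm:A}, $m_n<M$ for infinitely many $n$. In Theorem \ref{thm:B}, $e^{-\lambda m_n}\ge1/n$ for large $n$. In both cases the series diverges. In Theorems \ref{thm:C} and \ref{thm:D}, $m_n\ge\epsilon n$ for large $n$, and the series converges.
\end{proof}

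The test also decides the cases of constant curvature left open in \cite{BSS22}.

\begin{corx}\label{cor:G}
If $K=-\lambda^2$, then $\Sigma$ is complete if and only if $W_\lambda(\theta_0)=+\infty$ for every $\theta_0$ with $\phi(\theta_0)<+\infty$.
\end{corx}

\subsection*{Directional completeness}
Following \cite{BSS22}, call $\Sigma$ \emph{incomplete at $\theta_0$} if $\phi(\theta_0)<+\infty$ and $\langle\gamma(t),\vec\theta_0\rangle\to\phi(\theta_0)$ along some proper geodesic $\gamma:[0,T)\to\Sigma$ of finite length. We prove Theorems \ref{thm:E} and \ref{thm:F} one direction at a time, so the local versions of Theorems \ref{thm:A}--\ref{thm:D} follow as well.

\subsection*{The method: ``slicing the surface''}
Two null support planes enclose $\Sigma$ in a wedge $z>|x|$. Let $h(y,\alpha)$ be the support function of the slice of $\Sigma$ at level $y$, where $\alpha$ is the hyperbolic angle. When $K<0$ it satisfies
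\[
h_{yy}=-K(1-h_y^2)^2(h-h_{\alpha\alpha}).
\]
For $K=-1$ and small $h_y$ this is close to the linear equation $\Delta h=h$. Roughly, incompleteness means $\int^\infty h(0,\alpha)\,d\alpha<\infty$, while $h(\cdot,n)$ reaches size one near $|y|=m_n$. Integrating the equation against $e^{-|y|}$ compares the integral with $\sum e^{-m_n}$, in both directions.

This replaces the semitrough estimate and the long segments of \cite{BSS22}, its 1-Lipschitz projection, its two families of incomplete barriers, and its use of the global comparison principle of \cite{BSS19}. Our proofs of Theorems \ref{thm:A}--\ref{thm:F} quote no result from either paper.

Several ingredients are borrowed. The wedge, and part (1) of Proposition \ref{prop:geodesic} with its proof, come from \cite{BSS22}. Part (2) is a summable counterpart of the timelike distance lemma in \cite[Section 3.2]{BSS22}. The function $h$ is a normalized partial Legendre transform, a classical tool for Monge--Amp\`ere equations in the plane; see \cite{GP,Liu}. Lemma \ref{lem:hyperboloid} is a standard comparison from the study of cosmological time; compare \cite{BBZ,Bel}. The exponential weights are in the style of Agmon's decay estimates, and the form of the test recalls Wiener's criterion in potential theory.

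\subsection*{Organization of the paper}
Section \ref{sec:prel} introduces $h$, and Section \ref{sec:geo} estimates it along a proper geodesic of finite length. Theorem \ref{thm:E} is proved in Section \ref{sec:comp} and Theorem \ref{thm:F} in Section \ref{sec:inc}.

\section{Preliminaries}\label{sec:prel}

\subsection{Conventions}
Since $|Df|<1$, we have $\langle p-p',p-p'\rangle\ge0$ for all $p,p'\in\Sigma$. The curvature is given by the Gauss equation
\begin{equation}\label{eq:gauss}
\det D^2f=-K(1-|Df|^2)^2.
\end{equation}
Replacing $\Sigma$ by $\lambda\Sigma$ multiplies $\phi$ by $\lambda$ and $K$ by $\lambda^{-2}$. We may therefore take $\lambda=1$ in all proofs. Recall also that $\Sigma$ is a convex entire spacelike graph in every orthonormal coordinate system with future-directed $z$-axis.

Geodesics have unit speed. We use the Hopf--Rinow theorem in this form:
\begin{itemize}
\item[(HR)] If the closed intrinsic ball of radius $R$ about $p$ is not compact, then a proper geodesic of length at most $R$ starts at $p$.
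\end{itemize}
The usual proof applies to our $C^1$ metric, whose shortest paths are $C^2$ geodesics. Namely, let $T\le R$ be the supremum of the radii of compact balls about $p$. By local compactness there is a divergent sequence $p_j$ with $d(p,p_j)\nearrow T$. Along a subsequence, shortest paths from $p$ to $p_j$ converge to a shortest path $\gamma:[0,T)\to\Sigma$. It is proper, because an accumulation point of $\gamma$ at $T$ would be one of $(p_j)$.

\subsection{Adapted coordinates}\label{subsec:adapted}
Given $\theta_0$, pick $\theta_1\ne\theta_0$ with $\phi(\theta_1)<+\infty$. Choose an orthonormal frame $e_x,e_y,e_z$ such that $e_z+e_x=\vec\theta_0$ and $e_z-e_x$ is a positive multiple of $\vec\theta_1$. If $\phi(\theta_0)<+\infty$, choose also an origin $o$ with $\langle o,\vec\theta_i\rangle=\phi(\theta_i)$ for $i=0,1$. We call the resulting coordinates \emph{adapted to $\theta_0$}, and from now on we write $\Sigma=\{z=f(x,y)\}$ in them. Thus
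\begin{equation}\label{eq:wedge}
\inf_\Sigma(z-x)=\inf_\Sigma(z+x)=0,\qquad f>|x|.
\end{equation}
The last inequality is strict because $f\pm x$ has no critical point.

Up to scale, the future null vectors are $(\pm1,0,1)$ and $\nu_\pm(\alpha)=(\sinh\alpha,\pm1,\cosh\alpha)$ for $\alpha\in\R$. Put
\[
\mu_\pm(\alpha)=\sup_{p\in\Sigma}\langle p,\nu_\pm(\alpha)\rangle,\qquad
\mu_n=\inf_{\alpha\in[n,n+1]}\min\{\mu_+(\alpha),\mu_-(\alpha)\}\quad(n\ge0).
\]
Taking $p=(0,0,f(0,0))$ gives
\begin{equation}\label{eq:mulower}
\mu_\pm(\alpha)\ge-f(0,0)\cosh\alpha.
\end{equation}
The next lemma transfers \eqref{eq:series} to adapted coordinates.

\begin{lemma}\label{lem:change}
We have $m_n\to+\infty$ if and only if $\mu_n\to+\infty$. The series $\sum e^{-m_n}$ converges if and only if $\sum e^{-\mu_n}$ does.
\end{lemma}

\begin{proof}
Rotate the original coordinates so that $\theta_0=0$. In them $e_y=(c,1,c)$ for some $c$, up to an irrelevant sign. Let $b(\theta)=\langle\vec\theta,e_y\rangle=\sin\theta-c(1-\cos\theta)$. For small $\theta\neq0$ we have $\vec\theta=|b(\theta)|\,\nu_\pm(\alpha)$, where $\pm$ is the sign of $\theta$. Pairing with $\vec\theta_0$ gives $e^\alpha=|\cot(\theta/2)-c|$. So on each side of $0$ the variable $\alpha$ covers a neighbourhood of $+\infty$, and $\alpha=t+O(1)$ with $t=-\log|\theta|$. Since $\langle o,\vec\theta\,\rangle=\phi(0)+O(|\theta|)$,
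\[
\mu_\pm(\alpha)=\frac{\phi(\theta)-\langle o,\vec\theta\,\rangle}{|b(\theta)|}=(1+O(e^{-t}))\,q(\theta)+O(1).
\]
This proves the first claim. If either series converges, it follows that $q\ge0$ near $0$. As $te^{-t}$ is bounded, we then have $\min\{\mu_\pm(\alpha),\alpha\}=\min\{q(\theta),t\}+O(1)$. These truncations change each series by at most $\sum e^{-n}$. Finally, a unit interval in either of the variables $t,\alpha$ corresponds to a set within bounded distance of it in the other. The second claim follows.
\end{proof}

\subsection{The support function of the slices}
In adapted coordinates, define
\begin{equation}\label{eq:h}
h(y,\alpha)=\min_{x\in\R}\bigl(f(x,y)\cosh\alpha-x\sinh\alpha\bigr)
=\min_{x\in\R}\frac{e^{\alpha}(f-x)+e^{-\alpha}(f+x)}2 .
\end{equation}
By \eqref{eq:wedge}, the quantity being minimized exceeds $e^{-|\alpha|}|x|$. So the minimum is attained and $h>0$. The same quantity is convex in $(x,y)$, so $h$ is convex in $y$. Directly from \eqref{eq:h},
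\begin{equation}\label{eq:basic}
h(y,\alpha)\ge e^{-|\alpha-\beta|}h(y,\beta),\qquad h(y,\beta)\ge\pm y-\mu_\pm(\beta).
\end{equation}
In particular $h$ is continuous.

\begin{lemma}\label{lem:legendre}
Let $f>|x|$ be any $C^2$ function with $f_{xx}>0$, and define $h$ by \eqref{eq:h}. Then $h$ is $C^2$ and, with the derivatives of $f$ evaluated at the minimum point,
\begin{equation}\label{eq:legendre}
f_x=\tanh\alpha,\qquad h-h_{\alpha\alpha}>0,\qquad
h_{yy}=\cosh^4\!\alpha\,\det D^2f\;(h-h_{\alpha\alpha}).
\end{equation}
If the graph of $f$ is spacelike, then $|h_y|<1$ and
\begin{equation}\label{eq:pde}
h_{yy}=-K(1-h_y^2)^2(h-h_{\alpha\alpha}).
\end{equation}
In that case the induced metric satisfies $\I\ge(1-h_y^2)\,dy^2$, and the length element of a slice $y=\mathrm{const}$ is $(h-h_{\alpha\alpha})\,d\alpha$.
\end{lemma}

\begin{proof}
The minimum point $x(y,\alpha)$ is the unique solution of $f_x=\tanh\alpha$. It is $C^1$, with $x_y=-f_{xy}/f_{xx}$ and $x_\alpha=1/(f_{xx}\cosh^2\alpha)$. Hence $h_y=f_y\cosh\alpha$ and $h_\alpha=f\sinh\alpha-x\cosh\alpha$ are $C^1$, and
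\[
h_{yy}=\frac{\cosh\alpha\,\det D^2f}{f_{xx}},\qquad
h-h_{\alpha\alpha}=\frac{x_\alpha}{\cosh\alpha}=\frac1{f_{xx}\cosh^3\alpha}.
\]
This gives \eqref{eq:legendre}. The rest follows from \eqref{eq:gauss} and the identities
\[
1-|Df|^2=\frac{1-h_y^2}{\cosh^2\alpha},\qquad
\I=\Bigl(\frac{dx}{\cosh\alpha}-f_y\sinh\alpha\,dy\Bigr)^2+(1-h_y^2)\,dy^2.\qedhere
\]
\end{proof}

\section{Proper finite-length geodesics}\label{sec:geo}

No curvature bound is needed in this section.

\begin{prop}\label{prop:geodesic}
Let $\gamma:[0,T)\to\Sigma$ be a proper geodesic with $T<\infty$.
\begin{enumerate}
\item There is $\theta_0$ such that $\langle\gamma(t),\vec\theta_0\rangle\to\phi(\theta_0)<+\infty$.
\item In coordinates adapted to any such $\theta_0$, there is a bounded sequence $(y_n)$ with $\sum_{n\ge0}h(y_n,n)<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By convexity, $\ddot\gamma$ is a nonnegative multiple of the future normal, so each function $\langle\gamma(t),\vec\theta\,\rangle$ is concave. The nonempty compact sets $\{\theta:\langle\dot\gamma(t),\vec\theta\,\rangle\ge0\}$ therefore decrease with $t$. Let $\theta_0$ belong to all of them. Use the frame of Section \ref{subsec:adapted}, with any origin, and put $u=z-x$ and $v=z+x$. Along $\gamma$, the functions $u$ and $v$ are convex, $\dot u\le0$, and
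\begin{equation}\label{eq:unit}
\dot y^2-\dot u\dot v=1.
\end{equation}
Thus $\dot u$ is bounded and $\dot v$ is bounded below, so $\dot y$ is bounded by \eqref{eq:unit}. Hence $u$ and $y$ have finite limits at $T$. Properness forces $v\to+\infty$, and so $\dot v\to+\infty$. For each $p\in\Sigma$ we have $(u-u(p))(v-v(p))\le(y-y(p))^2$ along $\gamma$, which gives $\lim u\le u(p)$. Therefore $\lim u=\inf_\Sigma u$, which is (1).

(2) A concave function that tends to an upper bound as $t\to T$ is nondecreasing. So the argument above applies to any $\theta_0$ as in (1). In adapted coordinates, $u\to0$. For $n\ge N$, with $N$ large, choose $t_n$ with $\dot v(t_n)=e^n$. Then $t_n\nearrow T$, so the numbers $\ell_j=t_{j+1}-t_j$ are summable. On $[t_j,t_{j+1}]$ we have $\dot v\le e^{j+1}$ and, by \eqref{eq:unit}, $-\dot u\le e^{-j}$. Consequently
\[
u(t_n)\le\sum_{j\ge n}e^{-j}\ell_j,\qquad v(t_n)\le v(t_N)+\sum_{N\le j<n}e^{j+1}\ell_j.
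\]
With $y_n=y(t_n)$, the definition \eqref{eq:h} gives
\[
2h(y_n,n)\le e^nu(t_n)+e^{-n}v(t_n)\le e^{-n}v(t_N)+e\sum_{j\ge N}e^{-|n-j|}\ell_j,
\]
which is summable in $n$. For $n<N$ take $y_n=0$.
\end{proof}

\section{Completeness: divergent series condition}\label{sec:comp}

By (HR) and Proposition \ref{prop:geodesic}(1), an incomplete surface is incomplete at some $\theta_0$. So Theorem \ref{thm:E} follows from this statement.

\begin{localE}[local version]
If $K\ge-\lambda^2$ and $\Sigma$ is incomplete at $\theta_0$, then $W_\lambda(\theta_0)<+\infty$.
\end{localE}

\subsection{A linear inequality}
Write $\Delta=\partial_y^2+\partial_\alpha^2$, and let $B(P,R)$ denote a Euclidean disc in the $(y,\alpha)$-plane.

\begin{lemma}\label{lem:super}
If $K\ge-1$, then $\Delta h\le h$ in the sense of distributions. Consequently:
\begin{enumerate}
\item $\int_{B(P,R)}h\le\pi R^2e^R\,h(P)$ for all $P$ and $R$;
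\item $w=h/(1+h)$ satisfies $w^2\le w-\Delta w$ in the sense of distributions.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f_{xx}>0$, the inequality $\Delta h\le h$ is immediate from \eqref{eq:pde}. In general, let $h^\epsilon$ be the transform \eqref{eq:h} of $f^\epsilon=f+\epsilon x^2$, and let $(y,\alpha)$ range over a bounded open set. The minimum points satisfy $e^{-|\alpha|}|x|\le f(0,y)\cosh\alpha$, so they are bounded independently of $\epsilon\geq0$. Hence $h^\epsilon\to h$ uniformly as $\epsilon\to0$. At these points $f_x=\tanh\alpha+O(\epsilon)$, so by \eqref{eq:gauss}
\[
\det D^2f^\epsilon\le(1-f_x^2)^2+2\epsilon f_{yy}=\cosh^{-4}\alpha+O(\epsilon).
\]
Now \eqref{eq:legendre} gives $h^\epsilon_{yy}\le(1+C\epsilon)(h^\epsilon-h^\epsilon_{\alpha\alpha})$ with $C$ constant, and we let $\epsilon\to0$.

Mollification preserves the inequality $\Delta h\le h$, and (1) and (2) pass to locally uniform limits. So we may prove them for smooth positive $h$. Let $M(r)$ be the mean of $h$ on $\partial B(P,r)$. The divergence theorem gives $rM'(r)\le\int_0^r sM(s)\,ds\le r\int_0^rM$. Thus $E=M+\int_0^rM$ satisfies $E'\le E$, and $M(r)\le e^rh(P)$. This gives (1). For (2), the concavity of $s\mapsto s/(1+s)$ gives
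\[
\Delta w\le\frac{\Delta h}{(1+h)^2}\le\frac h{(1+h)^2}=w-w^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:E}}
Take $\lambda=1$ and coordinates adapted to $\theta_0$.

\emph{Step 1: $h$ is integrable on half-strips.} Let $(y_n)$ be as in Proposition \ref{prop:geodesic}(2). For fixed $R$, the rectangle $[-R,R]\times[n,n+1]$ lies in a disc about $(y_n,n)$ whose radius is independent of $n$. Summing Lemma \ref{lem:super}(1) over $n$, we get
\begin{equation}\label{eq:strip}
\int_0^\infty\!\!\int_{-R}^Rh\,dy\,d\alpha<\infty\qquad\text{for every }R.
\end{equation}

\emph{Step 2: $\mu_n\to+\infty$.} If $\mu_n<+\infty$, choose $\beta\in[n,n+1]$ and a sign such that $\mu_\pm(\beta)\le\mu_n+1$. By \eqref{eq:basic},
\[
h\ge1/e\quad\text{on}\quad S_n=\{\pm y\ge\mu_n+2,\ n<\alpha<n+1\}.
\]
If a subsequence of $(\mu_n)$ were bounded above, this would contradict \eqref{eq:strip} for large $R$. So $\mu_n\to+\infty$. By Lemma \ref{lem:change}, this already proves Theorem \ref{thm:A}.

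\emph{Step 3: the series converges.} Fix a smooth function $\eta(y)>0$ equal to $e^{-|y|}$ for $|y|\ge1$. Then $\eta-\eta''$ is supported in $[-1,1]$. For $A>1$, let $\chi(\alpha)\in[0,1]$ be a smooth cutoff supported in $[0,A+1]$ and equal to $1$ on $[1,A]$, with $\int|\chi''|$ independent of $A$. Since $0<w<1$ and $\eta$ decays exponentially with its derivatives, we may test Lemma \ref{lem:super}(2) against $\eta\chi$:
\[
\iint w^2\eta\chi\le\iint w(\eta-\eta'')\chi-\iint w\eta\chi''\le C\int_0^\infty\!\!\int_{-1}^1h\,dy\,d\alpha+C.
\]
Here $C$ is independent of $A$. By \eqref{eq:strip}, $w^2\eta$ is therefore integrable on $\{\alpha\ge1\}$. The sets $S_n$ are disjoint and $w\ge1/4$ on them, so $\iint_{S_n}w^2\eta\ge e^{-\mu_n-2}/16$ once $\mu_n\ge0$. Hence $\sum e^{-\mu_n}<\infty$, and Lemma \ref{lem:change} finishes the proof.\qed

\section{Incompleteness: convergent series condition}\label{sec:inc}

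\begin{localF}[local version]
If $K\le-\lambda^2$, $\phi(\theta_0)<+\infty$ and $W_\lambda(\theta_0)<+\infty$, then $\Sigma$ is incomplete at $\theta_0$.
\end{localF}

\subsection{A region where $h$ is bounded}

\begin{lemma}\label{lem:hyperboloid}
Let $K\le-1$, and let $p$ satisfy $\langle p,\nu\rangle<\sup_\Sigma\langle\cdot,\nu\rangle$ for every future null vector $\nu$. Then $p+N$ lies on or above $\Sigma$ for every future unit timelike vector $N$.
\end{lemma}

\begin{proof}
Translate $p$ to the origin and write $\xi=(x,y)$. We must show that $f\le\sqrt{1+|\xi|^2}$.

First, the closed set $Z=\{f\ge|\xi|\}$ is compact. Otherwise, since $f\le f(0)+|\xi|$, there are points $p_j=(\xi_j,f(\xi_j))$ with $\xi_j\in Z$ and $|\xi_j|\to\infty$ such that $p_j/|\xi_j|$ tends to a future null vector $\nu$. Every $p'\in\Sigma$ satisfies
\[
0\le\langle p_j-p',p_j-p'\rangle\le\langle p',p'\rangle-2\langle p',p_j\rangle.
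\]
Dividing by $|\xi_j|$ gives $\langle p',\nu\rangle\le0$ in the limit, contrary to the hypothesis.

If the claim fails, $f^2-|\xi|^2$ has a maximum $\tau^2>1$ on $Z$. Then $f\le g:=\sqrt{\tau^2+|\xi|^2}$ everywhere, with equality at some point. At that point $Df=Dg$ and $0\le D^2f\le D^2g$. The graph of $g$ has curvature $-\tau^{-2}$, so \eqref{eq:gauss} gives $K\ge-\tau^{-2}>-1$ there, a contradiction.
\end{proof}

\begin{lemma}\label{lem:region}
Let $K\le-1$ and $\sum e^{-\mu_n}<\infty$. There are $\alpha_0\geq 0$ and a $1$-Lipschitz function $L:[\alpha_0,\infty)\to[7,\infty)$ such that $\int_{\alpha_0}^\infty e^{-L}<\infty$, and $h(y,\alpha)\le2$ whenever $\alpha\ge\alpha_0$ and $|y|\le L(\alpha)$.
\end{lemma}

\begin{proof}
The $\mu_n$ are bounded below, so
\[
L(\alpha)=\min\Bigl\{\alpha,\ \inf_{n\ge0}\bigl(\mu_n+|\alpha-n|-1\bigr)\Bigr\}
\]
is finite and $1$-Lipschitz. The bound $e^{-L}\le e^{-\alpha}+\sum_ne^{1-\mu_n-|\alpha-n|}$ shows that $e^{-L}$ is integrable on $[0,\infty)$. Being Lipschitz, $L$ must then tend to $+\infty$. Choose $\alpha_0\ge0$ so that $L(\alpha)\ge7$ and $\cosh\alpha>\alpha+f(0,0)$ for $\alpha\ge\alpha_0$.

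Let $\alpha\ge\alpha_0$ and $|y|\le L(\alpha)$. We check the hypothesis of Lemma \ref{lem:hyperboloid} for $p=(\sinh\alpha,y,\cosh\alpha)$. For $\nu=(\pm1,0,1)$ it follows from \eqref{eq:wedge}. For the other directions, $\langle p,\nu_\pm(\beta)\rangle=\pm y-\cosh(\alpha-\beta)$. If $\beta\in[n,n+1]$ with $n\ge0$, then
\[
\pm y-\cosh(\alpha-\beta)<L(\alpha)-|\alpha-\beta|\le\mu_n\le\mu_\pm(\beta).
\]
If $\beta<0$, then $\cosh(\alpha-\beta)\ge\cosh\alpha\cosh\beta$, and \eqref{eq:mulower} gives
\[
\pm y-\cosh(\alpha-\beta)\le(\alpha-\cosh\alpha)\cosh\beta<-f(0,0)\cosh\beta\le\mu_\pm(\beta).
\]
So $(2\sinh\alpha,y,2\cosh\alpha)$ lies on or above $\Sigma$. Taking $x=2\sinh\alpha$ in \eqref{eq:h} gives $h(y,\alpha)\le2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:F}}
Take $\lambda=1$ and coordinates adapted to $\theta_0$. Since $K<0$, we have $f_{xx}>0$. So Lemma \ref{lem:legendre} applies, and $y$ and $\alpha=\operatorname{artanh}f_x$ are global $C^1$ coordinates on $\Sigma$. By Lemma \ref{lem:change}, Lemma \ref{lem:region} applies too. Put
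\[
\Omega=\{\alpha\ge\alpha_0,\ |y|\le L(\alpha)-6\}.
\]

\emph{Step 1: a differential inequality.} The function $h(\cdot,\alpha)$ is convex, with values in $(0,2]$ for $|y|\le L(\alpha)$. Hence $|h_y|\le2/6=1/3$ on $\Omega$. Also $|h_\alpha|\le h\le2$ there, by \eqref{eq:basic}. Since $(1-s)^{-2}\le1+3s$ for $0\le s\le1/9$, equation \eqref{eq:pde} gives $h-h_{\alpha\alpha}\le(1+3h_y^2)h_{yy}$. That is,
\begin{equation}\label{eq:sub}
(h_y+h_y^3)_y+h_{\alpha\alpha}\ge h\qquad\text{on }\Omega.
\end{equation}

\emph{Step 2: the slice $y=0$ has an end of finite length.} In the $(y,\alpha)$-plane, consider the $C^1$ vector field
\[
V=e^{-y}\Bigl((1+h)(h_y+h_y^3)+h+\tfrac12h^2,\ \ (1+h)h_\alpha\Bigr).
\]
On $\Omega$ we have $|V|\le Ce^{-y}$ and, by \eqref{eq:sub},
\begin{align*}
e^y\operatorname{div}V&=(1+h)\bigl[(h_y+h_y^3)_y+h_{\alpha\alpha}\bigr]-h-\tfrac12h^2+h_y^2+h_y^4+h_\alpha^2-(1+h)h_y^3\\
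&\ge\tfrac12h^2+h_y^2\bigl(1-(1+h)h_y\bigr)\ge0.
\end{align*}
Apply the divergence theorem on $\{\alpha_0\le\alpha\le A,\ 0\le y\le L(\alpha)-6\}$. The fluxes through $\alpha=\alpha_0$ and $\alpha=A$ are bounded independently of $A$. So is the flux through $y=L(\alpha)-6$, because $L$ is Lipschitz and $e^{-L}$ is integrable. The remaining side therefore satisfies
\[
\int_{\alpha_0}^A\Bigl[(1+h)(h_y+h_y^3)+h+\tfrac12h^2\Bigr](0,\alpha)\,d\alpha\le C',
\]
with $C'$ independent of $A$. The same argument for $h(-y,\alpha)$ gives this bound with $h_y$ replaced by $-h_y$. Adding the two, we obtain $\int_{\alpha_0}^Ah(0,\alpha)\,d\alpha\le C'$. By Lemma \ref{lem:legendre}, the part $\alpha_0\le\alpha\le A$ of the slice $y=0$ has length
\[
\int_{\alpha_0}^A(h-h_{\alpha\alpha})(0,\alpha)\,d\alpha\le C'+4.
\]
So $c=\{y=0,\ \alpha\ge\alpha_0\}$ is a proper curve of finite length, and $\Sigma$ is incomplete.

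\emph{Step 3: the direction is $\theta_0$.} Let $S=\{|y|\le1,\ \alpha\ge\alpha_0\}\subset\Omega$, viewed in $\Sigma$, and let $\sigma$ be its compact side $\alpha=\alpha_0$. Choose $0<\delta<1/2$ so that the closed $\delta$-neighbourhood of $\sigma$ is compact. Choose $p\in c$ outside this neighbourhood, with the tail of $c$ after $p$ shorter than $\delta$. By (HR), a proper geodesic $\gamma$ of length at most $\delta$ starts at $p$. It cannot reach $\sigma$. It cannot leave $S$ through $|y|=1$ either, since $\I\ge\frac89dy^2$ on $S$. So $\gamma$ stays in $S$, and $\alpha\to+\infty$ along it by properness. By \eqref{eq:h},
\[
0<\phi(\theta_0)-\langle\gamma,\vec\theta_0\rangle=z-x\le2e^{-\alpha}h\le4e^{-\alpha}\longrightarrow0 .
\]
Thus $\Sigma$ is incomplete at $\theta_0$.\qed

\begin{remark}\label{rmk:constant}
Let $\kappa>0$. Let $\phi$ be finite and smooth away from $0$, with $\phi(0)=0$ and $\phi(\theta)=\kappa|\theta|\log(-\log|\theta|)$ near $0$. By the bijection of \cite{BSS19} stated in the introduction, $\phi$ is the null support function of a convex entire surface with $K=-\lambda^2$. At $\theta_0=0$ we have $e^{-\lambda m_n}=n^{-\lambda\kappa}$ for large $n$, and at every other point $m_n$ is bounded. By Corollary \ref{cor:G}, the surface is complete exactly when $\kappa\le1/\lambda$. So the coefficient in Theorem \ref{thm:B} is optimal. In particular, it cannot be replaced by $\lambda/4$ when $\lambda>2$.
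\end{remark}

\end{document}
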